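# A combinatorial criterion for the extendability of toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which projective toric varieties, normal or not, are hyperplane sections of a variety other than the cone over them. The answer is a condition on liftings of the defining set of lattice points. As an application, we classify the normal projective varieties of dimension at least four that contain a smooth toric ample divisor.

## 1. Introduction

Let $X\subset\mathbb P^N$ be a complex projective variety of dimension $n\ge1$, and regard $\mathbb P^N$ as a hyperplane $H\subset \mathbb P^{N+1}$. An *extension* of $X$ is a variety $W\subset\mathbb P^{N+1}$, not contained in $H$, such that $W\cdot H=X$ as cycles. It is *trivial* if it is the cone over $X$ with vertex a point outside $H$. We call $X$ *extendable* if it has a non-trivial extension. If $X$ is normal, then $W\cap H=X$ also holds scheme-theoretically, by Hironaka's lemma [Ha, III.9.12].

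Deciding whether a given variety is extendable is a classical problem, surveyed in [Lo]. Its intrinsic version asks which varieties contain $X$ as an ample divisor [So], [Fu], [BI]. For smooth ambient varieties, the intrinsic version has been solved when $X$ is homogeneous [Wa] and when $X$ is a projective bundle [Li]. The main general tool is the theorem of Zak and L'vovsky [Za], [Lv], which gives a cohomological obstruction for smooth $X$.

We solve the extendability problem for toric varieties. Let $A\subset\mathbb Z^n$ be a finite set whose differences generate $\mathbb Z^n$, and put $P=\operatorname{Conv}(A)$. Let $X_A\subset\mathbb P^N$, with $N=\#A-1$, be the closure of the image of
$$(\mathbb C^\times)^n\to\mathbb P^N,\qquad z\mapsto[z^a]_{a\in A}.$$

When $X_A$ is projectively normal, extensions are tied to deformations of negative degree of the affine cone [Pi]. Altmann computed the first order deformations of normal toric singularities and constructed deformations from Minkowski decompositions [Al1], [Al2]; see also [IV]. The versal deformation in a single primitive degree is described in [ACF]. These results assume normality. We know of no earlier criterion for general $A$, and of no complete list even for smooth $X_A$.

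Our criterion uses the following notion.

**Definition 1.1.** Let $u\in\mathbb Q^n$, let $k$ be the least positive integer with $ku\in\mathbb Z^n$, and let $\nu:A\to\mathbb Z$ be a function. Put
$$J=\{u\}\times[0,1/k],\qquad Q=\operatorname{Conv}\big(\{(a,\nu(a))\mid a\in A\}\cup J\big)\subset\mathbb R^{n+1}.$$
The pair $(u,\nu)$ is a *suspension* of $A$ if every facet of $Q$ meets $J$. It is *trivial* if $\nu$ agrees on $A\setminus\{u\}$ with an affine function $\mathbb Z^n\to\mathbb Z$.

**Theorem 1.2.** *The variety $X_A$ is extendable if and only if $A$ has a non-trivial suspension. For any non-trivial suspension $(u,\nu)$, the closure $W(u,\nu)$ of the set of points*
$$\big[\,\big((1+y^k)^{\nu(a)}z^a\big)_{a\in A}\ :\ y\,z^u\,\big]\in\mathbb P^{N+1}$$
*is a non-trivial extension of $X_A$.*

Here $z^u$ is any $k$-th root of $z^{ku}$. The extensions in the theorem are arbitrary: no torus action on them is assumed. For a given $A$, only finitely many pairs $(u,\nu)$ have to be tested (Remark 5.1).

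**Example 1.3.** For $A=\{0,1,2\}$, take $u=1$ and $\nu=(0,0,1)$. Then $Q$ is a parallelogram with diagonal $J$, and $W(u,\nu)$ is a smooth quadric surface extending the conic $X_A$.

For $A=\{0,1\}^2$, take $u=(\frac12,\frac12)$ and $\nu(a)=a_1a_2$. Then $k=2$, and $W(u,\nu)$ is the smooth quadric threefold $t^2=x_{00}x_{11}-x_{10}x_{01}$.

For mild singularities the criterion becomes very restrictive. Given $A_0,A_1\subset\mathbb Z^{n-1}$, write $A_0*A_1=(A_0\times\{0\})\cup(A_1\times\{1\})$ for their Cayley sum. Recall that $P$ is simple exactly when the normalization of $X_A$ is $\mathbb Q$-factorial.

**Theorem 1.4.** *Assume that $n\ge3$, that $P$ is simple, and that $X_A$ is smooth in codimension two. Then $X_A$ is extendable if and only if $A$ is $\mathbb Z$-affinely equivalent to some $A_0*A_1$, where $\operatorname{Conv}(A_1)$ is a segment of lattice length at least two.*

**Corollary 1.5.** *Let $X_A$ be smooth of dimension $n\ge2$, and put $L=\mathcal O_{X_A}(1)$. Then $X_A$ is extendable if and only if one of the following holds.*

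- (a) *$X_A=\mathbb P_{\mathbb P^1}(\mathcal O(b_1)\oplus\dots\oplus\mathcal O(b_n))$ and $L$ is the tautological bundle, where all $b_i\ge1$ and some $b_i\ge2$.*
- (b) *$(X_A,L)=(\mathbb P^1\times\mathbb P^1,\mathcal O(1,1))$.*
- (c) *$L=-K_{X_A}$, and $X_A$ is $\mathbb P^1\times\mathbb P^1$ or the blow-up of $\mathbb P^2$ at two or three general points.*

This leads to an answer to the intrinsic problem.

**Theorem 1.6.** *Let $V$ be a normal projective variety of dimension at least four. Let $Y\subset V$ be an ample Cartier divisor which is a smooth toric variety. Then either $V$ is the normalized cone over $(Y,\mathcal O_Y(Y))$, or $(V,\mathcal O_V(Y))$ is a smooth rational normal scroll. In particular $V$ is toric. If $V$ is smooth, the first case occurs only when $Y$ is a hyperplane in a projective space.*

**Remark 1.7.** For projectively normal $X_A$, the variety $W(u,\nu)$ is a projective form of Altmann's construction. The numbers $\varepsilon$ of Section 6, and their comparison along triangles, correspond to the edge dilation factors of [Al2]. What Theorem 1.2 adds is the converse direction, together with the removal of all hypotheses on $A$. Our proof uses no deformation theory. We treat extensions by one dimension only.

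The proof runs as follows. By degenerating the Chow form of a non-trivial extension, we obtain one that is invariant under an $n$-dimensional torus. The weight of the new coordinate is $u$. This extension is a family of orbit closures over a curve $C$. The orders of the coordinates at a point of $C$ define a regular subdivision of $\operatorname{Conv}(A\cup\{u\})$. The equality $W\cdot H=X_A$ forces all but one of these subdivisions to be star-shaped around $u$, and one of them supplies $\nu$.

Section 2 collects the combinatorics. Section 3 produces invariant extensions, and Section 4 describes their orbits. Theorem 1.2 is proved in Section 5, and the remaining statements in Section 6.

## 2. Preliminaries

### 2.1. Notation and toric varieties

The coordinates of $\mathbb P^{N+1}$ are $x_a$ $(a\in A)$ and $t$, and $H=\{t=0\}$. Affine functions have rational coefficients. An affine function is *$\mathbb Z$-affine* if it is integral on $\mathbb Z^n$, or equivalently on $A$. For a facet $F$ of $P$, let $d_F$ be the lattice distance from $F$, viewed as a $\mathbb Z$-affine function which is non-negative on $P$. A *ridge* is a face of codimension two.

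A *relation* is a vector $c\in\mathbb Z^A$ with $\sum c_a=0$ and $\sum c_aa=0$. A function on a subset of $A$ is affine if and only if it is annihilated by all relations supported on that subset.

We use two standard facts from [GKZ, Chapter 5].

**(T1)** The torus orbits of $X_A$ correspond to the faces $\Phi$ of $P$. The orbit of $\Phi$ consists of the points whose non-zero coordinates are indexed by $A\cap\Phi$ and satisfy $\prod x_a^{c_a}=1$ for all relations supported on $A\cap\Phi$.

**(T2)** Suppose that $X_A$ is smooth along the orbit of $\Phi$. Then $A\cap\Phi$ affinely generates the lattice points of the affine span of $\Phi$, and the image of $A$ modulo this span generates a free semigroup.

### 2.2. Height functions

Fix $u\in\mathbb Q^n$, and let $k$ be as in Definition 1.1. Put $B=A\sqcup\{*\}$, where the extra index $*$ is placed at the point $u$. Thus $\ell(*)$ means $\ell(u)$ for an affine function $\ell$. We keep $*$ distinct from $u$ when $u\in A$.

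A *height function* is a map $h:B\to\mathbb Q$, written $(h|_A;h(*))$. A *cell* of $h$ is a non-empty set of the form $\{b\in B\mid \ell(b)=h(b)\}$, where $\ell$ is affine and $\ell\le h$ on $B$. A cell is *maximal* if it affinely spans $\mathbb Q^n$. Every cell lies in a maximal cell, and the convex hulls of the maximal cells subdivide $P_u=\operatorname{Conv}(A\cup\{u\})$.

A facet $F$ of $P$ is *far* if $d_F(u)>0$. The far facets are exactly the facets of $P_u$ that do not contain $u$. Hence the pyramids $\operatorname{Conv}(F\cup\{u\})$ over the far facets cover $P_u$.

We call $h$ *starred* if, for every far facet $F$, there is an affine function $\ell_F\le h$ with equality on $(A\cap F)\cup\{*\}$. Affine functions are starred, and so are sums of starred functions.

**Lemma 2.1.**

1. *A height function is starred if and only if it is affine on $A\cap F$ for every far facet $F$ and all its maximal cells contain $*$.*
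2. *If $h$ is starred, every cell not containing $*$ equals $A\cap\Phi$ for a face $\Phi$ of a far facet.*

*Proof.* (1) Let $h$ be starred. The cells defined by the functions $\ell_F$ are maximal, contain $*$, and their convex hulls cover $P_u$. So there are no other maximal cells.

Conversely, extend $h|_{A\cap F}$ to an affine function and subtract a large multiple of $d_F$. This shows that $A\cap F$ is a cell. A maximal cell containing it also contains $*$, and provides $\ell_F$.

(2) Let $G\not\ni*$ be the cell defined by $\ell$, and take $v$ in the relative interior of $\operatorname{Conv}(G)$. Write $v=(1-\theta)v'+\theta u$, with $v'$ in a far facet $F$ and $0\le\theta\le1$. The function $\ell_F-\ell$ is non-negative on $F$, positive at $u$, and non-positive on $G$. Hence $\theta=0$, and so $G\subset F$. Then $G$ is the set of points of $A\cap F$ where the non-negative function $\ell_F-\ell$ vanishes. ∎

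For a far facet $F$, put
$$r_F=k\,d_F(u)\in\mathbb Z_{>0},\qquad q_F=d_F/r_F .$$
Note that $q_F(u)=1/k$.

**Lemma 2.2.** *For $\nu:A\to\mathbb Z$, the following are equivalent.*

1. *$(u,\nu)$ is a suspension.*
2. *Both $h_-=(\nu;0)$ and $h_+=(-\nu;-1/k)$ are starred.*
3. *For every far facet $F$, there is an affine function $\ell_F$ with $\ell_F(u)=0$ and*
$$0\le\nu(a)-\ell_F(a)\le q_F(a)\qquad\text{for all }a\in A.\tag{2.1}$$

*Proof.* The lower and upper facets of $Q$ correspond to the maximal cells of $h_-$ and $h_+$, respectively. Such a facet meets $J$ exactly when the cell contains $*$. A vertical facet of $Q$ misses $J$ exactly when it lies over a far facet $F$, and there is a vertical facet over $F$ exactly when $\nu$ is not affine on $A\cap F$. So (1) and (2) are equivalent by Lemma 2.1.

If $\ell_F$ agrees with $h_-$ on $(A\cap F)\cup\{*\}$, then $-\ell_F-q_F$ is the unique affine function agreeing with $h_+$ there. The conditions $\ell_F\le h_-$ and $-\ell_F-q_F\le h_+$ are the two inequalities of (2.1). Conversely, (2.1) forces $\ell_F=\nu$ on $A\cap F$. ∎

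## 3. Extensions with a torus action

For $u\in\mathbb Q^n$, put $\Lambda=\mathbb Z^n+\mathbb Zu$. The torus $T_u=\operatorname{Hom}(\Lambda,\mathbb C^\times)$ acts on $\mathbb P^{N+1}$ by $x_a\mapsto z^ax_a$ and $t\mapsto z^ut$.

**Proposition 3.1.** *If $X_A$ is extendable, then it has a non-trivial $T_u$-invariant extension for some $u\in\mathbb Q^n$.*

*Proof.* **Step 1.** We parametrize the extensions by Chow forms, for which we refer to [GKZ, Chapters 3 and 4].

Let $d=\deg X_A$. Consider $n+2$ linear forms $\lambda_j=\lambda_j'+c_jt$ for $0\le j\le n+1$, where the $\lambda'_j$ are linear forms on $H$. Let $E$ be the space of forms of degree $d$ in the maximal minors of their coefficient matrix. The Chow forms of effective $(n+1)$-cycles of degree $d$, together with $0$, form a closed cone $\mathcal C\subset E$.

Substitute $\lambda_{n+1}=t$ in the Chow form of a cycle $W$. The result is zero if a component of $W$ lies in $H$, and is the Chow form of $W\cdot H$ otherwise. A cycle with $W\cdot H=X_A$ is reduced and irreducible, since each of its components meets $H$.

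Write $E=\bigoplus_{i=0}^dE_i$, where $E_i$ has degree $d-i$ in $c=(c_j)$. The substitution kills $E_i$ for $i>0$. It is injective on $E_0$. Indeed, the elements of $E$ are $\mathrm{SL}_{n+2}$-invariant, so we may assume $c=(0,\dots,0,1)$, and then the minors containing the column $c$ do not depend on $\lambda'_{n+1}$.

Let $W_0$ be the cone over $X_A$ with vertex $[0:\dots:0:1]$. It is invariant under scaling $t$, so its Chow form $R_0$ lies in $E_0$. The extensions of $X_A$ therefore correspond bijectively to the points of the closed set
$$\mathcal E=\{R\in\mathcal C\mid \text{the component of $R$ in $E_0$ is }R_0\}.$$

The torus $\mathbb T=(\mathbb C^\times)^n\times\mathbb C^\times$ acts by $x_a\mapsto z^ax_a$ and $t\mapsto\tau t$. Twist its action on $E$ by a character so that $R_0$ is fixed. Then $\mathcal E$ is $\mathbb T$-stable. Up to a global choice of sign, the last factor acts on $E_i$ with weight $i$.

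**Step 2.** We remove the other trivial extensions. They are the images of $W_0$ under the translations $x_a\mapsto x_a+v_at$. Translations act on $E$ by the operators $\exp(\partial_v)$, where
$$\partial_v=\sum_j\lambda'_j(v)\frac{\partial}{\partial c_j}:E_i\to E_{i+1}.$$

The subspace $\{\partial_vR_0\}_v\subset E_1$ is $\mathbb T$-stable. Choose a $\mathbb T$-stable complement $D$. Let $\mathcal E'\subset\mathcal E$ be the closed $\mathbb T$-stable subset where the component in $E_1$ belongs to $D$. Every extension has a translate in $\mathcal E'$. If $\exp(\partial_v)R_0\in\mathcal E'$, then $\partial_vR_0=0$, and so $\exp(\partial_v)R_0=R_0$. Thus $\mathcal E'\setminus\{R_0\}$ is non-empty and consists of non-trivial extensions.

**Step 3.** Take $R\in\mathcal E'\setminus\{R_0\}$, and decompose $R-R_0=\sum_wR_w$ into non-zero weight vectors. Each weight has the form $w=(m,i)\in\mathbb Z^n\times\mathbb Z$ with $i\ge1$. So these weights span a pointed cone. Let $\rho$ be one of its extremal rays.

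Choose a one-parameter subgroup of $\mathbb T$ which pairs to zero with $\rho$ and positively with the other weights. Taking the limit along it gives
$$R_0+\sum_{w\in\rho}R_w\in\mathcal E'\setminus\{R_0\}.$$
If $(m,i)$ is a weight on $\rho$, this point is fixed by the image of $T_u$ in $\mathbb T$, where $u=-m/i$. ∎

## 4. Families of orbits over a curve

Let $C$ be a smooth projective curve, and let $f_b$ $(b\in B)$ be non-zero rational functions on $C$. Let $C^\circ$ be the open set where all of them are units. Let $W$ be the closure of the image of
$$C^\circ\times T_u\to\mathbb P^{N+1},\qquad (p,z)\mapsto[f_b(p)z^b]_{b\in B},\tag{4.1}$$
where $x_*=t$ and $z^*=z^u$.

Each $p\in C$ gives a height function $h_p(b)=\operatorname{ord}_pf_b$. Since principal divisors have degree zero,
$$\sum_{p\in C}h_p=0.\tag{4.2}$$

Let $\gamma_p(b)$ be the leading coefficient of $f_b$ in a fixed local parameter at $p$. For a cell $G$ of $h_p$, let $O_{p,G}$ be the $T_u$-orbit of the point with coordinates $\gamma_p(b)$ for $b\in G$ and $0$ for $b\notin G$. Its dimension is $\dim\operatorname{Conv}(G)$.

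The next lemma is the set-theoretic form of the description of toric degenerations in [KSZ].

**Lemma 4.1.** *$W$ is the union of the orbits $O_{p,G}$, where $p\in C$ and $G$ is a cell of $h_p$.*

*Proof.* The points of $W$ are the limits at $\tau=0$ of the images of arcs $(p(\tau),z(\tau))$ in $C^\circ\times T_u$, defined over $\mathbb C((\tau))$. Let $p\in C$ be the limit of $p(\tau)$. If $p(\tau)$ is not constant, reparametrize so that the local parameter at $p$ becomes $\tau^e$ with $e\ge1$. If it is constant, then $h_p=0$, and we put $e=1$.

The leading term of $z(\tau)^m$ is $z_0^m\tau^{\xi(m)}$ for some $z_0\in T_u$ and $\xi\in\operatorname{Hom}(\Lambda,\mathbb Z)$. So the coordinate indexed by $b$ has leading term
$$\gamma_p(b)\,z_0^b\,\tau^{\,e\,h_p(b)+\xi(b)}.$$
The indices with the least exponent form a cell $G$, and the limit lies in $O_{p,G}$. Every cell and every point of its orbit arises from a suitable choice of $e$, $\xi$ and $z_0$. ∎

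Now let $W$ be a $T_u$-invariant extension of $X_A$. It meets the big torus of $\mathbb P^{N+1}$, of which $T_u$ is a subtorus. After choosing a complementary subtorus, we can write this intersection as the product of a curve and $T_u$. Hence $W$ has a *birational* parametrization (4.1), which we fix.

**Proposition 4.2.** *There is a point $p_0\in C$ with the following properties.*

1. *$h_{p_0}=(\ell|_A\,;\ \ell(u)+1/k)$ for a $\mathbb Z$-affine function $\ell$.*
2. *$h_p$ is starred for every $p\ne p_0$.*

*Proof.* Since $W$ contains the open orbit of $X_A$, Lemma 4.1 gives a point $p_0$ such that $A$ is a cell of $h_{p_0}$. Thus $h_{p_0}=(\ell|_A;\ell(u)+\delta)$, with $\ell$ a $\mathbb Z$-affine function and $\delta>0$. Let $\ell^\circ$ be the linear part of $\ell$.

The field $\mathbb C(W)$ is the fraction field of the group algebra $\mathbb C(C)[\Lambda]$. Define a $T_u$-invariant valuation on it by
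$$w\Big(\sum_m g_mz^m\Big)=\min_m\big(\operatorname{ord}_{p_0}g_m-\ell^\circ(m)\big).$$
Its value group is $\mathbb Z+\mathbb Z\ell^\circ(u)=\frac1{k'}\mathbb Z$ for a divisor $k'$ of $k$. For $a,a'\in A$ we have $w(x_a/x_{a'})=0$ and $w(t/x_a)=\delta$. So the center of $w$ is an invariant subvariety of $X_A$ meeting the open orbit, that is, $X_A$ itself.

Because $W\cdot H=X_A$, the local ring $\mathcal O$ of $W$ along $X_A$ is a discrete valuation ring with uniformizer $t/x_a$. The valuation ring of $w$ dominates $\mathcal O$, and hence equals it. This gives $\delta=1/k'$. It also shows that $p_0$ is the only point for which $A$ is a cell, since $p_0$ is determined by $\mathcal O\cap\mathbb C(C)$.

Choose $g\in\mathbb C(C)$ with $\operatorname{ord}_{p_0}g=k'\ell^\circ(u)$. Then $gz^{k'u}$ is a unit of $\mathcal O$. It restricts to a non-zero rational function on $X_A$ of weight $k'u$. As $T_u$ acts on $X_A$ through $(\mathbb C^\times)^n$, we get $k'u\in\mathbb Z^n$. Hence $k'=k$, which proves (1).

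For (2), we check the two conditions of Lemma 2.1(1). Let $G$ be a maximal cell of $h_p$ with $*\notin G$. Then $O_{p,G}$ is an $n$-dimensional orbit in $W\cap H=X_A$. So $G=A$ and $p=p_0$.

Next let $F$ be a far facet. For general $p$, the set $A\cap F$ is a cell of $h_p=0$, and its orbit lies in $X_A$. By (T1), $\prod f_a^{c_a}=1$ for every relation $c$ supported on $A\cap F$. Taking orders shows that every $h_p$ is affine on $A\cap F$. ∎

## 5. Proof of Theorem 1.2

### 5.1. From a suspension to an extension

Let $(u,\nu)$ be a non-trivial suspension. Then $W=W(u,\nu)$ is given by (4.1) with
$$C=\mathbb P^1,\qquad f_a=(1+y^k)^{\nu(a)},\qquad f_*=y.$$

**Step 1: $W\cap H=X_A$ as sets.** By Lemma 4.1, we have to examine the cells that do not contain $*$.

At $y=0$ the height function is $(0;1)$, and all leading coefficients are $1$. The cells without $*$ are the sets $A\cap\Phi$ for certain faces $\Phi$ of $P$, including $P$ itself. Their orbits lie in $X_A$ and include the open orbit.

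At any other point $p$, the height function is $h_-$ (if $1+y^k=0$), $kh_+$ (if $y=\infty$), or $0$. All three are starred. By Lemma 2.1(2), a cell $G\not\ni*$ equals $A\cap\Phi$ for a face $\Phi$ of a far facet. Since $\nu$ is affine on $G$, we have $\prod f_a^{c_a}=1$ for all relations supported on $G$. The leading coefficients satisfy the same equations, so $O_{p,G}\subset X_A$ by (T1).

Thus $W\cap H=X_A$. As $W\not\subset H$, it follows that $\dim W=n+1$.

**Step 2: the multiplicity is one.** Let $U\subset\mathbb P^{N+1}$ be the open set where all $x_a$ are non-zero. Consider the smooth irreducible variety
$$Z=\{(z,s,t)\in(\mathbb C^\times)^n\times\mathbb C^\times\times\mathbb C\mid t^k=(s-1)z^{ku}\}$$
and the map $\varphi:Z\to U$ given by $\varphi(z,s,t)=[(s^{\nu(a)}z^a)_a:t]$.

Since the suspension is non-trivial, $\nu$ is not affine. So the homomorphism of tori $(z,s)\mapsto[s^{\nu(a)}z^a]_a$ has finite kernel. As $Z$ is finite over the $(z,s)$-torus, $\varphi$ is finite, with image $W\cap U$.

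The divisor $\varphi^*H=\{t=0,\ s=1\}$ is reduced and maps isomorphically onto $X_A\cap U$. The projection formula gives $(\deg\varphi)\,(W\cdot H)=X_A$ on $U$. Hence $W\cdot H=X_A$.

**Step 3: $W$ is non-trivial.** Suppose otherwise. The vertices of $W$ form a $T_u$-stable linear space not contained in $H$. So there is a vertex $[v:1]$ which is a weight vector. This means that $v_a=0$ for $a\ne u$.

Projection from this vertex maps $W$ to $X_A$. Hence the functions $f_a-v_ay$, which take the value $1$ at $y=0$, satisfy the binomial equations of $X_A$. Their orders at a root of $1+y^k$ therefore define a $\mathbb Z$-affine function on $A$. It agrees with $\nu$ on $A\setminus\{u\}$, a contradiction. ∎

### 5.2. From an extension to a suspension

By Proposition 3.1, we may start with a non-trivial $T_u$-invariant extension $W$. We use the notation of Proposition 4.2.

**Claim.** *For some $p_1\ne p_0$, the function $h_{p_1}$ does not agree on $A\setminus\{u\}$ with any $\mathbb Z$-affine function.*

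*Proof.* First observe that $W$ is trivial if every $h_p$ is affine on $A$. Indeed, for each relation $c$, the function $\prod x_a^{c_a}=\prod f_a^{c_a}$ then has no zeros or poles on $C$, so it is constant on $W$. Its value along $X_A$ is $1$. Hence $W\subset W_0$, and the two are equal by dimension.

Now suppose that the claim is false. Then every $h_p$, including $h_{p_0}$, agrees on $A\setminus\{u\}$ with a $\mathbb Z$-affine function $\ell_p$. If $u\notin A$, or if $A\setminus\{u\}$ does not affinely span $\mathbb Q^n$, then all relations are supported on $A\setminus\{u\}$. In that case the observation shows that $W$ is trivial.

So we may assume that $u\in A$ and that $A\setminus\{u\}$ spans. Then $k=1$, and $\sum_p\ell_p=0$ by (4.2). The integers
$$e_p=\ell_p(u)-h_p(*)$$
satisfy $\sum_pe_p=0$ and $e_{p_0}=-1$.

Let $p\ne p_0$. Since $*$ belongs to a cell of $h_p$, we have $h_p(u)\ge h_p(*)$. If $e_p<0$, then $A\setminus\{u\}$ would be a maximal cell without $*$. Hence $e_p\ge0$. It follows that $e_{p'}=1$ for one point $p'$, and that $e_p=0$ for $p\ne p_0,p'$.

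The function $y=f_u/f_*$ has a simple pole at $p_0$ and no other pole. So the divisor of $y-y(p')$ is $p'-p_0$. The translation $x_u\mapsto x_u-y(p')t$ commutes with $T_u$ and replaces $f_u$ by $f_*\cdot(y-y(p'))$. The order of this function at any point $p$ is $h_p(*)+e_p=\ell_p(u)$. After the translation all $h_p$ are affine on $A$, so $W$ is trivial. This is a contradiction. ∎

Define $\nu(a)=h_{p_1}(a)-h_{p_1}(*)$. Then $(\nu;0)$ is starred by Proposition 4.2. By (4.2), the function
$$-h_{p_0}-h_{p_1}=\sum_{p\ne p_0,p_1}h_p$$
is also starred. Adding the affine function $\ell+h_{p_1}(*)$ to it gives $(-\nu;-1/k)$. By Lemma 2.2, $(u,\nu)$ is a suspension, and it is non-trivial by the Claim. This completes the proof of Theorem 1.2. ∎

**Remark 5.1.** The proof shows that it suffices to test the points $u=-m/i$, where $(m,i)$ is one of the finitely many weights of $E_1\oplus\dots\oplus E_d$. For fixed $u$, we may change $\nu$ by a $\mathbb Z$-affine function vanishing at $u$. These functions form a lattice of full rank among all affine functions vanishing at $u$. So we may assume that one $\ell_F$ lies in a fixed bounded set, and then (2.1) leaves finitely many $\nu$.

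### 5.3. Examples

**Example 5.2.** Let $A=A_0*A_1$, where $\operatorname{Conv}(A_1\times\{1\})$ is a segment $[v,w]$ of lattice length at least two. Let $u$ be a lattice point in its relative interior. Put $\nu=1$ on $A\cap(u,w]$ and $\nu=0$ elsewhere. Then $Q$ is the convex hull of
$$A_0\times\{0\}\times\{0\},\qquad [v,u]\times\{0\},\qquad [u,w]\times\{1\}.$$

Consider a face of $Q$ that misses $J$. If it misses both segments, its dimension is at most $n-1$. Otherwise, the linear function minimized on it is non-zero on $w-v$. The face then contains exactly one point of the two segments, namely $(v,0)$ or $(w,1)$, and it meets $\operatorname{Conv}(A_0)\times\{0\}\times\{0\}$ in dimension at most $n-2$. In neither case is it a facet. So $(u,\nu)$ is a suspension.

It is non-trivial, since $\nu(w)-\nu(v)=1$ while $w-v$ is not primitive. Hence $X_A$ is extendable.

**Example 5.3.** Let $P$ be the square $[-1,1]^2$, or the pentagon or hexagon cut from it by one or both of the inequalities $-1\le a_1+a_2\le1$. These are the polygons of Corollary 1.5(c). Take $u=0$ and $\nu(a)=\max(0,-a_1-a_2)$.

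Then (2.1) holds with $\ell_F=0$ for the edges on which $a_1+a_2\ge0$, and with $\ell_F=-a_1-a_2$ for the other edges. If $X_A$ is smooth, then $A$ contains $(\pm1,0)$. Since $\nu(-1,0)-\nu(1,0)=1$, the suspension is non-trivial.

**Example 5.4.** Extendability depends on $A$ and not only on $P$. For $A=\{0,e_1,2e_1,e_2,2e_2\}$, take $u=e_1$, and let $\nu$ be $1$ at $2e_1$ and $0$ elsewhere. The far edges lie on the lines $a_1=0$ and $a_1+a_2=2$. Condition (2.1) holds for them with $\ell_F=0$ and $\ell_F=a_1-1+a_2/2$, respectively. The suspension is non-trivial, so the non-normal surface $X_A\subset\mathbb P^4$ is extendable. The Veronese surface has the same polygon and is not extendable, by Corollary 1.5.

## 6. Geometric consequences

### 6.1. Coloring the ridges

In this subsection $n\ge2$, the polytope $P$ is simple, and $X_A$ is smooth in codimension two. By (T2), we have the following.

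- If two facets $F,G$ share a ridge, then $A\cap(F\cup G)$ affinely generates $\mathbb Z^n$.
- For each facet $F$ there is $a\in A$ with $d_F(a)=1$, and $(A\cap F)\cup\{a\}$ affinely generates $\mathbb Z^n$.

Fix a suspension $(u,\nu)$, with functions $\ell_F$ as in (2.1). A ridge is *far* if both facets containing it are far.

**Lemma 6.1.** *For each far ridge $F\cap G$, there is a unique $\varepsilon\in\{0,1\}$, called its color, such that*
$$M_{FG}:=\ell_F+\varepsilon q_F=\ell_G+\varepsilon q_G .$$
*The function $M_{FG}$ is $\mathbb Z$-affine. Two far ridges of $F$ that meet have the same color. If $F$ contains far ridges of both colors, then $r_F=1$.*

*Proof.* Both $\ell_F-\ell_G$ and the non-zero function $q_G-q_F$ vanish on the hyperplane spanned by $F\cap G$ and $u$. So $\ell_F-\ell_G=\varepsilon(q_G-q_F)$ for a unique $\varepsilon\in\mathbb Q$.

The function $M_{FG}$ agrees with $\nu$ on $A\cap(F\cup G)$, and is therefore $\mathbb Z$-affine. Hence $\varepsilon=kM_{FG}(u)$ is an integer. Applying (2.1) to a point of $A\cap G$ outside $F$ gives $0\le\varepsilon\le1$.

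Suppose that two distinct far ridges $F\cap G$ and $F\cap G'$ meet. Since $P$ is simple, $G\cap G'$ is also a ridge, and $q_F,q_G,q_{G'}$ are linearly independent. Adding the three identities gives
$$\varepsilon_1(q_G-q_F)+\varepsilon_2(q_{G'}-q_G)+\varepsilon_3(q_F-q_{G'})=0.$$
So the three colors are equal.

Finally, if both colors occur in $F$, then $q_F=d_F/r_F$ is a difference of two $\mathbb Z$-affine functions. Hence $r_F=1$. ∎

Call a far facet *mixed* if it contains far ridges of both colors. Let $S$ be the union of the far facets. The cones over the far facets with apex $u$ subdivide the $n$-dimensional convex cone $\Gamma=\operatorname{Cone}(P-u)$. Radial projection identifies $S$ with the set of rays of $\Gamma$. In particular, any two far facets are joined by a chain of far facets in which consecutive members share a ridge.

**Lemma 6.2.** *If $(u,\nu)$ is non-trivial, then some far facet is mixed.*

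*Proof.* Suppose that none is mixed. We first find $\varepsilon\in[0,1]$ and a $\mathbb Z$-affine function $M$ such that $M=\ell_F+\varepsilon q_F$ for every far $F$.

If there are at least two far facets, this follows from Lemma 6.1 along chains of far facets. If $F$ is the only far facet, take $a\in A$ with $d_F(a)=1$, and choose $\varepsilon$ so that $M(a)=\nu(a)$. Then $\varepsilon\in[0,1]$ by (2.1), and $M$ is integral on $(A\cap F)\cup\{a\}$, hence $\mathbb Z$-affine.

Now let $a\in A\setminus\{u\}$. It lies in $\operatorname{Conv}(F\cup\{u\})$ for some far $F$. By (2.1),
$$|\nu(a)-M(a)|\le q_F(a)<q_F(u)=1/k\le1 .$$
So $\nu=M$ on $A\setminus\{u\}$, and the suspension is trivial. ∎

**Proposition 6.3.** *Let $F$ be a mixed facet. Assume that $n\ge3$, or that $u$ is not in the interior of $P$. Then $d_F\le1$ on $P$, and $P\cap\{d_F=1\}$ is a segment of lattice length at least two.*

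*Proof.* The space $S$ is a sphere of dimension $n-1$ if $u$ is interior to $P$, and a disk otherwise. So $H_1(S)=0$.

Write $S=F\cup S'$, where $S'$ is the union of the other far facets. Since $P$ is simple, $F\cap S'$ is the union of the far ridges of $F$. It is disconnected by Lemma 6.1. The Mayer–Vietoris sequence
$$0=H_1(S)\to\widetilde H_0(F\cap S')\to\widetilde H_0(F)\oplus\widetilde H_0(S')$$
shows that $S'$ is disconnected.

We have $d_F(u)=1/k$, because $r_F=1$. Consider
$$S^+=S\cap\{d_F\ge1/k\}\subset S'.$$
Every facet other than $F$ has a vertex with $d_F\ge1$. So $S^+$ meets every facet in $S'$, and is therefore disconnected.

On the other hand, $S^+$ is the set of rays of a convex cone, namely the cone of those directions in $\Gamma$ along which $d_F$ does not decrease. A convex cone with a disconnected set of rays is a line. Hence $P\cap\{d_F\ge1/k\}$ is a segment containing $u$ in its relative interior, and $d_F=1/k$ on it.

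This segment is a face of $P$, so its endpoints are lattice points. Thus $k=1$, and $u$ is a lattice point in the relative interior of the segment. ∎

*Proof of Theorem 1.4.* If $X_A$ is extendable, then Theorem 1.2, Lemma 6.2 and Proposition 6.3 give the required Cayley sum, with $d_F$ as the last coordinate. The converse is Example 5.2. ∎

**Remark 6.4.** Neither hypothesis on the singularities can be dropped. The quadric $x_0x_1=x_2x_3$ in $\mathbb P^4$ is smooth in codimension two, and the quartic $x_0^4=x_1x_2x_3x_4$ has a simplex as its polytope. Both are hyperplane sections of smooth hypersurfaces or of hypersurfaces that are not cones over them. Neither has the form stated in Theorem 1.4: all edges of the first polytope have length one, and the second polytope has an interior lattice point.

### 6.2. Smooth toric varieties

*Proof of Corollary 1.5.* The varieties in (a), (b) and (c) are extendable by Examples 5.2, 1.3 and 5.3. Conversely, let $(u,\nu)$ be a non-trivial suspension. By Lemma 6.2 it has a mixed facet $F$.

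**Case 1: $n\ge3$, or $u$ is not interior to $P$.** Put the origin at an endpoint of the segment given by Proposition 6.3. The primitive edge vectors at this vertex form a basis of $\mathbb Z^n$. Order them so that the last one lies along the segment. The other edges end on $F$, so $d_F(a)=1-a_1-\dots-a_{n-1}$.

Hence $P$ projects onto the standard $(n-1)$-simplex, and is the Cayley sum of $n$ segments $[0,b_i]$, with some $b_i\ge2$. The associated rational normal scroll is smooth and has degree at least two, so all $b_i$ are positive. This is (a).

**Case 2: $n=2$ and $u$ is interior to $P$.** All edges are far. Follow the functions $M_{FG}$ from vertex to vertex around $P$. They change only across the mixed edges $F_1,\dots,F_{2m}$, and there they change by $\pm d_{F_i}$ with alternating signs. Therefore
$$\sum_{i=1}^{2m}(-1)^id_{F_i}=0,\qquad d_{F_i}(u)=1/k.\tag{6.1}$$
In particular $2m\ge4$, so $X_A\neq\mathbb P^2$.

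By [SV], the divisor $K+L$ is nef unless $X_A=\mathbb P^2$ or $(X_A,L)$ is a scroll. Scrolls fall under (a) or (b), so assume that $K+L$ is nef. The polygon of the nef $\mathbb Q$-divisor $L+K/k$ is
$$P'=\{d_G\ge1/k\ \text{ for all edges }G\},$$
and every line $d_G=1/k$ supports it [CLS, Chapter 6]. The point $u$ lies in $P'$, since every $r_G\ge1$. By (6.1), it lies on at least four of these lines.

If $k\ge2$, then $L+K/k$ is ample, and no point of $P'$ lies on more than two of the lines. Hence $k=1$.

The edges $G$ with $d_G(u)=1$ are those whose inner normals lie in the normal cone of $P'$ at $u$. Suppose that $P'$ is not a point. Then these primitive normals $n_0,\dots,n_j$ are consecutive and lie in a half-plane, and $j\ge3$.

For $0<i<j$, write $n_{i-1}+n_{i+1}=c_in_i$. We have $c_i\ge1$, because the angle from $n_{i-1}$ to $n_{i+1}$ is less than $\pi$. For the corresponding distance functions, $d_{i-1}+d_{i+1}-c_id_i$ is constant and equals the length of the $i$-th edge. Its value at $u$ is $2-c_i$. So $c_i=1$.

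It follows that $n_2=n_1-n_0$ and $n_3=-n_0$, and hence $j=3$. But then $n_0-n_1+n_2-n_3=n_0\ne0$, contrary to (6.1).

Thus $P'=\{u\}$, which means that $L=-K$. There are five smooth toric del Pezzo surfaces, and $\mathbb P^2$ has been excluded. The blow-up of $\mathbb P^2$ at one point has the four normals $(1,0),(1,1),(0,1),(-1,-1)$. Their alternating sum is non-zero, so (6.1) excludes this surface as well. The remaining three are those of (c). ∎

### 6.3. Ample divisors

*Proof of Theorem 1.6.* Put $L=\mathcal O_Y(Y)$. Since $Y$ is a smooth toric variety, $L$ is very ample, and $H^1(Y,L^{-j})=0$ for all $j\ge0$ [CLS, Chapters 6 and 9]. Since $V$ is normal, $H^1(V,\mathcal O_V(-jY))=0$ for $j\gg0$ [Ha, III.7.8]. Descending induction on $j$ gives $H^1(V,\mathcal O_V)=0$. So every section of $L$ extends to $V$.

Hence $|Y|$ defines a finite morphism $\varphi:V\to W\subset\mathbb P^{N+1}$ with $\varphi^*H=Y$. It embeds $Y$ as $X_A$, where $A$ is the set of all lattice points of the polytope of $L$. The projection formula gives $(\deg\varphi)(W\cdot H)=X_A$. So $W$ is an extension of $X_A$, and $V$ is its normalization.

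If $W$ is trivial, then $V$ is the normalized cone over $(Y,L)$. If this cone is smooth, the section ring of $L$ is a graded polynomial ring. It is finite over the subring generated in degree one, so all its variables have degree one. Then $V$ is a projective space and $Y$ is a hyperplane.

If $W$ is non-trivial, then $Y$ is a smooth rational normal scroll of degree at least four, by Corollary 1.5. So $W$ has minimal degree. By the theorem of del Pezzo and Bertini [EH], $W$ is a smooth scroll or a cone. A vertex in $H$ would make $Y$ a cone, and a vertex outside $H$ would make $W$ trivial. Hence $W$ is a smooth scroll, and $V=W$. ∎
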